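\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the Axmann--Mucha theorem on steady\\ compressible Navier--Stokes--Allen--Cahn flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Axmann--Mucha theorem gives weak solutions of the steady compressible Navier--Stokes--Allen--Cahn system with logarithmic potential and slip boundary conditions for $\gamma>3$, and solutions with bounded density for $\gamma>6$. We prove both statements with one approximation parameter, one fixed point argument and one passage to the limit. The main idea is to add artificial diffusion of the Gibbs potential, instead of the density, to the continuity equation. The approximate density is then positive by construction, and the energy identity has no error terms.
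\end{abstract}

\section{Introduction}

\subsection{The theorem}

Let $\Omega\subset\R^3$ be a smooth bounded domain with outer normal $n$. Fix $M>0$, $F\in L^\infty(\Omega)^3$, $\gamma>3$, $a_1,a_2\ge0$ and $b\in C^1([0,1])$. Put
\begin{gather*}
a=a_1-a_2,\qquad \theta(c)=a_1c+a_2(1-c),\qquad L(c)=c\log c+(1-c)\log(1-c),\\
f(\rho,c)=\frac{\rho^{\gamma-1}}{\gamma-1}+\theta(c)\log\rho+L(c)+b(c),\qquad
p=\rho^2\partial_\rho f=\rho^\gamma+\theta(c)\rho .
\end{gather*}
The viscous and capillary stresses are
\[
S(v)=2\nu Dv+\lambda(\Div v)I,\qquad K(c)=\nabla c\otimes\nabla c-\tfrac12|\nabla c|^2I,
\]
where $\nu>0$ and $Dv$ is the symmetric gradient. We consider the system
\begin{equation}\label{system}
\begin{gathered}
\Div(\rho v)=0,\qquad \Div(\rho v\otimes v)=\Div\bigl(S(v)-K(c)-pI\bigr)+\rho F,\\
\rho v\cdot\nabla c=-\mu,\qquad \rho\mu=\rho\,\partial_cf(\rho,c)-\Delta c,\qquad \int_\Omega\rho=M.
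\end{gathered}
\end{equation}
The boundary conditions are $v\cdot n=0$, $(S(v)n)_{\rm tan}+kv=0$ and $\partial_nc=0$, with $k\ge0$.

Unmarked integrals are over $\Omega$, $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, and $r'$ is the conjugate exponent. Set
\[
V=\{w\in H^1(\Omega)^3: w\cdot n=0\},\qquad
A(u,w)=\int S(u):\nabla w+k\int_{\partial\Omega}u\cdot w .
\]
All we need from the viscosity and friction coefficients is Korn's inequality
\begin{equation}\label{korn}
\|w\|_{H^1}^2\le CA(w,w)\qquad(w\in V).
\end{equation}
It holds whenever $k>0$ and the bulk viscosity $\lambda+\frac23\nu$ is nonnegative; see the remark below.

We use the notion of solution of \cite[Definition 1]{AM}. Products of $\rho$ with $\log\rho$ or with powers of $L'(c)$ are taken to be zero on $\{\rho=0\}$.

\begin{definition}
A \emph{weak solution} is a quadruple $(\rho,v,\mu,c)\in L^\gamma\times V\times L^2\times H^1$ such that $\rho\ge0$, $\int\rho=M$, $0\le c\le1$ a.e.\ on $\{\rho>0\}$, $\rho L'(c)\in L^{2\gamma/(\gamma+1)}$, $\mu=-\rho v\cdot\nabla c$ a.e., and
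\begin{gather}
\int\rho v\cdot\nabla\zeta=0,\label{w1}\\
A(v,\varphi)=\int\bigl(\rho v\otimes v+K(c)+pI\bigr):\nabla\varphi+\int\rho F\cdot\varphi,\label{w2}\\
\int\nabla c\cdot\nabla\zeta+\int\rho L'(c)\zeta=\int\rho\bigl(\mu-a\log\rho-b'(c)\bigr)\zeta\label{w3}
\end{gather}
for all $\zeta\in C^\infty(\overline\Omega)$ and $\varphi\in V\cap C^\infty(\overline\Omega)^3$.
\end{definition}

\begin{theorem}\label{main}
Let $\gamma>3$ and let \eqref{korn} hold. Then \eqref{system} has a weak solution with $0\le c\le1$ a.e.\ in $\Omega$ and
\begin{equation}\label{concl}
\rho\in L^{3\gamma-6},\qquad \nabla c\in L^{(6\gamma-12)/\gamma},\qquad
\int\rho|L'(c)|^j<\infty\quad\text{for all }j\ge1 .
\end{equation}
If $\gamma>6$, this solution satisfies $\rho\in L^\infty$, $v\in W^{1,r}$ and $c\in W^{2,r}$ for all $r<\infty$.
\end{theorem}

This contains both parts of \cite[Theorem 1]{AM}. The last assertion of \eqref{concl} is a small addition to that statement. For $\gamma\le6$, so is the bound $0\le c\le1$ on the vacuum set.

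\begin{remark}[The viscosity coefficients]
Let $k>0$ and $\lambda\ge-\frac23\nu$. Then $A(w,w)$ controls the boundary values of $w$ and the trace-free part $D^0w$ of $Dw$, both in $L^2$. We have $\|w\|_{H^1}\le C(\|D^0w\|_2+\|w\|_2)$ by \cite{Dain}. By compactness, \eqref{korn} follows if $A(w,w)=0$ forces $w=0$. Such a $w$ lies in $H^1_0$, where $A(w,w)=\nu\|\nabla w\|_2^2+(\nu+\lambda)\|\Div w\|_2^2$, so it does vanish.

This covers Stokes' law with bulk viscosity $\eta\ge0$, where $\lambda=\eta-\frac23\nu$. It also covers the operator $-\nu\Delta-(\nu+\eta)\nabla\Div$ used in the proof in \cite{AM}, where $\lambda=\eta$. The formula for Stokes' law in the introduction of \cite{AM} omits the factor $\frac23$. Read literally, it gives $\lambda=\eta-\nu$. This is covered if $\eta\ge\nu/3$, and otherwise whenever \eqref{korn} holds. The energy estimate of \cite{AM} relies on \eqref{korn} as well.
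\end{remark}

\subsection{Previous work}

The existence theory for steady compressible flow with large data is due to Lions \cite{L2}. Mucha and Pokorn\'y \cite{MP,PM} constructed solutions with bounded density under slip conditions. Feireisl, Petzeltov\'a, Rocca and Schimperna \cite{FPRS} treated the time-dependent version of \eqref{system}. Later work on weak solutions of steady two-phase models includes \cite{CJWZ} and, for the Cahn--Hilliard coupling with no-slip conditions, \cite{LW,LLSW}. The recent paper \cite{LLSW} allows a logarithmic potential. It uses two successive limits, one for density diffusion and one for an artificial pressure and the regularized potential.

To my knowledge, the only proof of the Axmann--Mucha theorem, including the bounded density, is the original one \cite{AM}. I refer to its arXiv version. That proof truncates the density, adds density diffusion, regularizes the logarithms and uses nested fixed point arguments. These changes create several error terms in the energy balance, which must be absorbed. The truncation is removed by means of a boundary value problem for the vorticity, split into three parts, and estimates that track the truncation level. The range $3<\gamma\le6$ needs a further limit with an artificial pressure, which is only sketched there.

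\subsection{What is new}

The contribution of this paper is the proof, which has three simplifications.

\begin{enumerate}
\item \emph{One approximation with an exact energy identity.} We solve $\Div(\rho v)=\eps\Delta g$, where $g$ is the Gibbs potential $\partial_\rho(\rho f)$ up to a constant. The density is a function of $g$ and $c$. The fixed point map only inverts fixed linear operators. The same scheme serves for all $\gamma>3$, with no density truncation and no higher power of $\rho$ in the pressure.
\item \emph{One estimate for the singular potential.} Every power of $|L'|$ is dominated by $\sqrt{L''}$. This bounds all the integrals $\int\rho|L'(c)|^j$ at once. In particular it gives $\rho L'(c)\in L^{2\gamma/(\gamma+1)}$, as the definition requires. For $\gamma<6$, the a priori estimate in \cite[Lemma 1]{AM} gives only a smaller exponent.
\item \emph{Boundedness of the density is proved after the limit.} It follows from linear Stokes regularity and a one-line comparison of the pressure with the effective viscous flux. No vorticity problem is needed.
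\end{enumerate}

Several ideas are borrowed. Using a chemical potential as the unknown is the method of entropy variables; see \cite{J}, and \cite{BJPZ} for steady mixtures. Compactness and higher integrability of the density through the effective viscous flux go back to Lions \cite{L2}. Viewing that flux as a Stokes pressure is the decomposition method of Novotn\'y and Padula; see \cite{N}. Testing with increasing functions of $L'(c)$ is done in \cite{AM}. No existence or compactness theorem for compressible flow is quoted below.

\section{Tools}

Write $W^{2,r}_N=\{\psi\in W^{2,r}(\Omega):\partial_n\psi=0\}$. Besides basic functional analysis and Sobolev embeddings, we use four standard results.

\begin{itemize}
\item[(T1)] \emph{Neumann problem and Helmholtz projection} \cite{Gr,FM}. Let $1<r<\infty$. The map $1-\Delta:W^{2,r}_N\to L^r$ is an isomorphism, and smooth functions are dense in $W^{2,r}_N$. The Laplacian maps $W^{2,r}_N$ onto the mean-zero functions in $L^r$, with a bounded right inverse. Each $w\in L^r(\Omega)^3$ splits uniquely as $\mathbb Pw+\nabla\pi$, where $\pi\in W^{1,r}$ and $\int\mathbb Pw\cdot\nabla\zeta=0$ for all $\zeta\in W^{1,r'}$. The projection $\mathbb P$ is bounded on $L^r$.

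\item[(T2)] \emph{Schaefer's theorem} \cite[\S9.2]{E}. A continuous compact map $T$ of a Banach space into itself has a fixed point if the solutions of $x=tT(x)$, $0\le t\le1$, form a bounded set.

\item[(T3)] \emph{Friedrichs' commutator lemma} \cite[Lemma 2.3]{L1}. If $\rho\in L^2(\R^3)$, $v\in H^1(\R^3)^3$ and $\omega_\delta$ is a standard mollifier, then $\Div((\rho*\omega_\delta)v)-\Div(\rho v)*\omega_\delta\to0$ in $L^1(\R^3)$.

\item[(T4)] \emph{Stokes regularity with Navier conditions} \cite[Theorem 2.1 of the arXiv version]{AACG}. Let $\alpha>0$ be a constant, $\frac65\le r<\infty$ and $\Phi\in L^r$, and let $h\in W^{1-1/r,r}(\partial\Omega)^3$ be tangential. Suppose that $u\in V$, $\Div u=0$, $\pi\in L^2$ and
\[
2\nu\int Du:D\varphi+\alpha\int_{\partial\Omega}u\cdot\varphi-\int\pi\Div\varphi
=\int\Phi\cdot\varphi+\int_{\partial\Omega}h\cdot\varphi\qquad(\varphi\in V).
\]
Then $u\in W^{2,r}$ and $\pi\in W^{1,r}$.
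\end{itemize}

For $r>3$ the embedding $W^{2,r}\subset C^1(\overline\Omega)$ is compact. Hence, for every $\delta>0$,
\begin{equation}\label{ehr}
\|\nabla c\|_\infty\le\delta\|c\|_{W^{2,r}}+C_\delta\|c\|_\infty .
\end{equation}
If $J=\mathbb PJ\in L^4$, $c\in W^{2,r}_N$ with $r>3$, and $v,\varphi\in V$, then
\begin{equation}\label{parts}
\int(J\cdot\nabla v)\cdot\varphi=-\int(J\cdot\nabla\varphi)\cdot v,\qquad
\int\Delta c\,\nabla c\cdot\varphi=-\int K(c):\nabla\varphi .
\end{equation}
The first identity is $\int J\cdot\nabla(v\cdot\varphi)=0$. The second holds because $\Div K(c)=\Delta c\,\nabla c$ in $\Omega$ and $K(c)n\cdot\varphi=0$ on $\partial\Omega$.

Put $\kappa=2\nu+\lambda$. Define a smooth symmetric map $B$ on the tangent spaces of $\partial\Omega$ by $B\tau=k\tau-2\nu(\tau\cdot\nabla)n$.

\begin{lemma}\label{grad}
For $w\in V$ and $\psi\in W^{2,2}_N$,
\[
A(w,\nabla\psi)=\kappa\int\Div w\,\Delta\psi+\int_{\partial\Omega}w\cdot B\nabla\psi .
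\]
\end{lemma}

\begin{proof}
We may assume that $\psi$ is smooth. We have
\[
Dw:\nabla^2\psi-\Div w\,\Delta\psi=\Div\bigl((w\cdot\nabla)\nabla\psi-w\Delta\psi\bigr).
\]
Differentiating $n\cdot\nabla\psi=0$ in the tangential direction $w$ gives $n\cdot(w\cdot\nabla)\nabla\psi=-\nabla\psi\cdot(w\cdot\nabla)n$ on $\partial\Omega$. Now apply the divergence theorem.
\end{proof}

Taking $w=\nabla\psi$ with $\psi\in C_c^\infty(\Omega)$ shows that \eqref{korn} implies $\kappa>0$. The next lemma is the usual DiPerna--Lions renormalization.

\begin{lemma}\label{renorm}
Let $0\le\rho\in L^2$ and $v\in V$ satisfy \eqref{w1}. Let $\beta:[0,\infty)\to[0,\infty)$ be continuous, with $\beta(0)=0$ and $\beta(\rho)\in L^2$. Then $\int\beta(\rho)\Div v=0$.
\end{lemma}

\begin{proof}
The functions $\min\{i,(\beta-1/i)_+\}$ increase to $\beta$. So we may assume that $\beta$ is bounded and vanishes near $0$. Then $Q(y)=y\int_0^y\beta(z)z^{-2}\,dz$ has a bounded continuous derivative, and $yQ'-Q=\beta$.

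Extend $\rho$ by zero, and extend $v$ to a field in $H^1(\R^3)^3$. By \eqref{w1}, $\Div(\rho v)=0$ in $\R^3$. For $\rho_\delta=\rho*\omega_\delta$, (T3) gives
\[
\Div\bigl(Q(\rho_\delta)v\bigr)+\beta(\rho_\delta)\Div v=Q'(\rho_\delta)\Div(\rho_\delta v)\to0\quad\text{in }L^1(\R^3).
\]
Integrate over $\R^3$ and let $\delta\to0$.
\end{proof}

\section{The approximate problem}

For a smooth solution of \eqref{system} with $\rho>0$, the Gibbs potential $g=\partial_\rho(\rho f)$ satisfies
\[
\nabla p+\Div K(c)=\rho\nabla g-\rho\mu\nabla c .
\]
Testing this force with $v$ gives $\int\rho v\cdot\nabla g+\int\mu^2$. If we replace the continuity equation by $\Div(\rho v)=\eps\Delta g$, the first term becomes $\eps\int|\nabla g|^2$. This motivates the following scheme.

\paragraph{The free energy.}
Let $0<\eps<\frac14$. Choose $\chi\in C_c^\infty((\eps,1-\eps))$ with $0\le\chi\le1$ and $\chi=1$ on $[2\eps,1-2\eps]$. For $c\in\R$ put
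\[
\sigma(c)=\tfrac12+\int_{1/2}^c\chi\ \in[\eps,1-\eps],\qquad
\ell(c)=L'(\sigma(c)),\qquad \theta_\eps(c)=\theta(\sigma(c))+\eps .
\]
Then $|\sigma(c)-c|\le2\eps$ on $[0,1]$. The function $\ell$ is nondecreasing, has the sign of $c-\frac12$, and satisfies $|\ell|\le|\log\eps|$. Define
\[
f_\eps(\rho,c)=\frac{\rho^{\gamma-1}}{\gamma-1}+\theta_\eps(c)\log\rho+W(c),\qquad
W(c)=b(\sigma(c))+\int_{1/2}^c\ell .
\]
Thus $\partial_cf_\eps=\ell(c)+\chi(c)\bigl(a\log\rho+b'(\sigma(c))\bigr)$. The corresponding Gibbs potential is
\[
H(\rho,c)=\partial_\rho(\rho f_\eps)=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}+\theta_\eps(c)(1+\log\rho)+W(c).
\]

\paragraph{The density.}
Since $\theta_\eps>0$, the function $H(\cdot,c)$ maps $(0,\infty)$ onto $\R$, and $\partial_\rho H=\gamma\rho^{\gamma-2}+\theta_\eps/\rho>0$. Its inverse $R(\cdot,c)$ is therefore $C^1$ in both variables.

Let $g,c\in C(\overline\Omega)$. The function $\Lambda\mapsto\int R(g+\Lambda,c)$ is continuous on $\R$ and increases strictly from $0$ to $\infty$. Hence there are a unique constant $\Lambda$ and a unique positive $\rho\in C(\overline\Omega)$ with
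\begin{equation}\label{rho}
H(\rho,c)=g+\Lambda,\qquad\int\rho=M .
\end{equation}
By strict monotonicity, $\Lambda$ and $\rho$ depend continuously on $(g,c)$ in the uniform norm. If $g,c\in W^{1,4}$, then $\rho\in W^{1,4}$.

\paragraph{The equations.}
The unknown is
\[
(v,g,c)\in X=V\times\Bigl\{g\in W^{1,4}:\int g=0\Bigr\}\times W^{2,4}_N .
\]
It determines $\rho$ through \eqref{rho}, and we set
\[
\mu=-\chi(c)\rho v\cdot\nabla c,\qquad J=\mathbb P(\rho v).
\]
The approximate problem is the case $t=1$ of
\begin{align}
A(v,\varphi)&=t\int\bigl(\rho F-J\cdot\nabla v-\rho\nabla g+\chi(c)\rho\mu\nabla c\bigr)\cdot\varphi\qquad(\varphi\in V),\label{a1}\\
\eps\nabla g&=t(\rho v-J),\label{a2}\\
(1-\Delta)c&=t\bigl(c+\chi(c)\rho\mu-\rho\,\partial_cf_\eps(\rho,c)\bigr).\label{a3}
\end{align}

\begin{proposition}\label{exist}
Every solution of \eqref{a1}--\eqref{a3} with $0\le t\le1$ satisfies $0\le c\le1$ and
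\begin{equation}\label{energy}
\|v\|_{H^1}+\sqrt\eps\,\|\nabla g\|_2+\sqrt t\,\|\mu\|_2\le C\|\rho\|_{6/5},
\end{equation}
with $C$ independent of $\eps$ and $t$. A solution with $t=1$ exists.
\end{proposition}

\begin{proof}
\emph{Range of $c$.} Test \eqref{a3} with $w=(c-1)_+-(-c)_+$. Since $\chi(c)w=0$,
\[
\|\nabla w\|_2^2+\int\bigl((1-t)c+t\rho\ell(c)\bigr)w=0 .
\]
The last integrand is positive wherever $w\ne0$. So $w=0$.

\emph{Energy.} Take $\varphi=v$ in \eqref{a1}. The convective term vanishes by \eqref{parts}. By \eqref{a2} and $\int J\cdot\nabla g=0$, we have $t\int\rho v\cdot\nabla g=\eps\|\nabla g\|_2^2$. Hence
\[
A(v,v)+\eps\|\nabla g\|_2^2+t\|\mu\|_2^2=t\int\rho F\cdot v .
\]
Now \eqref{energy} follows from \eqref{korn} and $H^1\subset L^6$.

\emph{The fixed point map.} By the Lax--Milgram lemma and (T1), we can invert the linear operators on the left of \eqref{a1}--\eqref{a3}. The system then reads $x=tT(x)$ for a map $T:X\to X$.

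Suppose $(v_i,g_i,c_i)\rightharpoonup(v,g,c)$ in $X$. Then $v_i\to v$ in $L^4$, $g_i\to g$ uniformly, and $c_i\to c$ in $C^1(\overline\Omega)$. So $\rho_i\to\rho$ uniformly, and $\mu_i\to\mu$ and $J_i\to J$ in $L^4$. The right sides of \eqref{a2} and \eqref{a3} therefore converge in $L^4$. The bracket in \eqref{a1} converges weakly in $L^{4/3}$, hence strongly in $V^*$. Thus $T$ turns weak convergence into strong convergence. As $X$ is reflexive, $T$ is continuous and compact.

\emph{A bound for fixed $\eps$.} Consider any solution, and let $C_\eps$ denote constants independent of the solution and of $t$. The set $\{\rho\le2M/|\Omega|\}$ has measure at least $|\Omega|/2$, and $H(\rho,c)\le C_\eps$ on it. Averaging \eqref{rho} over this set gives $\Lambda\le C_\eps(1+\|g\|_1)$. Where $\rho\ge1$, we have $\rho^2\le H(\rho,c)+C_\eps$. Therefore
\begin{equation}\label{point}
\rho^2\le C_\eps(1+|g|+\|g\|_1)\quad\text{in }\Omega .
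\end{equation}
Taking $L^6$ norms and using \eqref{energy}, we get
\[
\|\rho\|_{12}^2\le C_\eps(1+\|\nabla g\|_2)\le C_\eps(1+\|\rho\|_{12}).
\]
This bounds $\rho$ in $L^{12}$, hence $v$ in $V$ and $\rho v$ in $L^4$. Then \eqref{a2} bounds $g$ in $W^{1,4}$, and \eqref{point} bounds $\rho$ in $L^\infty$. Finally \eqref{a3} gives $\|c\|_{W^{2,4}}\le C_\eps(1+\|\nabla c\|_\infty)$, so \eqref{ehr} bounds $c$ in $W^{2,4}$. By (T2), $T$ has a fixed point.
\end{proof}

From now on $t=1$. Equation \eqref{a3} becomes
\begin{equation}\label{ac}
-\Delta c+\rho\ell(c)=\chi(c)\rho\bigl(\mu-a\log\rho-b'(\sigma(c))\bigr).
\end{equation}
Put $p_\eps=\rho H-\rho f_\eps=\rho^\gamma+\theta_\eps(c)\rho$. By the chain rule, \eqref{rho} and \eqref{a3},
\[
\nabla p_\eps=\rho\nabla g-\rho\,\partial_cf_\eps\nabla c=\rho\nabla g-\chi(c)\rho\mu\nabla c-\Delta c\,\nabla c .
\]
So, by \eqref{parts}, equation \eqref{a1} takes the usual form
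\begin{equation}\label{mom}
A(v,\varphi)+\int(J\cdot\nabla v-\rho F)\cdot\varphi=\int\bigl(p_\eps I+K(c)\bigr):\nabla\varphi\qquad(\varphi\in V).
\end{equation}

\section{Uniform estimates}

Constants are now independent of $\eps$. Fix the exponents
\[
m=\min\{3\gamma-6,\,2\gamma\},\qquad s=\frac m\gamma,\qquad \frac1q=\frac12+\frac1m .
\]
Then $m>\gamma>3$, $1<s\le2$ and $1<q<2$. The inequality $m\le3\gamma-6$ is equivalent to
\begin{equation}\label{expo}
\frac1q-\frac13=\frac1m+\frac16\le\frac1{2s}.
\end{equation}

\begin{proposition}\label{unif}
The approximate solutions satisfy
\[
\|\rho\|_m+\|p_\eps\|_s+\|v\|_{H^1}+\|\mu\|_2+\sqrt\eps\,\|\nabla g\|_2+\|c\|_{W^{2,q}}+\|\nabla c\|_{2s}+\|J\|_{2s}\le C,
\]
and $\int\rho|\ell(c)|^j\le C_j$ for every $j\ge1$.
\end{proposition}

\begin{proof}
We bound each quantity by a power of $N=\|\rho\|_m$, and then bound $N$. The mass constraint bounds $N$ from below, so higher powers of $N$ absorb lower ones. Since $\|\rho\|_{6/5}\le M^{3/4}\|\rho\|_3^{1/4}$, \eqref{energy} gives
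\begin{equation}\label{en2}
\|v\|_{H^1}+\sqrt\eps\,\|\nabla g\|_2+\|\mu\|_2\le CN^{1/4}.
\end{equation}

\emph{Step 1: the singular term.} Write $\ell$ for $\ell(c)$, and put
\[
Y^2=\int\nabla c\cdot\nabla\ell=\int\chi(c)L''(\sigma(c))|\nabla c|^2 .
\]
Since $L'(y)=\log\frac y{1-y}$ and $L''(y)=\frac1{y(1-y)}$, we have $|L'|^{3j}\le C_j\sqrt{L''}$ on $(0,1)$. As $\chi\le\sqrt\chi$, the definition of $\mu$ gives
\[
\int|\mu||\ell|^{3j}\le C_j\int\rho|v|\sqrt{\chi(c)L''(\sigma(c))}\,|\nabla c|\le C_j\|\rho\|_3\|v\|_6Y .
\]
By H\"older's inequality and \eqref{en2},
\[
\int\rho|\mu||\ell|^j\le\|\rho\|_3\|\mu\|_2^{2/3}\Bigl(\int|\mu||\ell|^{3j}\Bigr)^{1/3}
\le C_jN^{19/12}Y^{1/3}\le C_jN^{5/3}Y^{1/3}.
\]
Test \eqref{ac} with $\ell^j$, where $j$ is an odd positive integer. Young's inequality gives
\[
C\rho(1+|\log\rho|)|\ell|^j\le\tfrac12\rho\ell^{j+1}+C_j(1+\rho^2),
\]
and so
\[
j\int\ell^{j-1}\nabla c\cdot\nabla\ell+\frac12\int\rho\ell^{j+1}\le C_j\bigl(N^{5/3}Y^{1/3}+N^2\bigr).
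\]
Both terms on the left are nonnegative. The case $j=1$ gives $Y\le CN$. Hence
\begin{equation}\label{moments}
\int\rho\ell^{j+1}\le C_jN^2\qquad\text{for all odd }j.
\end{equation}

\emph{Step 2: the concentration and the mass flux.} The terms of \eqref{ac} satisfy
\begin{gather*}
\|\rho\ell\|_q\le\|\sqrt\rho\|_m\|\sqrt\rho\,\ell\|_2\le CN^{3/2},\qquad
\|\rho\mu\|_q\le\|\rho\|_m\|\mu\|_2\le CN^{5/4},\\
\|\rho(1+|\log\rho|)\|_q\le C\|1+\rho^{3/2}\|_2\le CN^{3/2}.
\end{gather*}
By (T1), $0\le c\le1$ and \eqref{expo}, it follows that
\[
\|\nabla c\|_{2s}\le C\|c\|_{W^{2,q}}\le CN^{3/2},\qquad
\|J\|_{2s}\le C\|\rho\|_m\|v\|_6\le CN^{5/4}.
\]

\emph{Step 3: the pressure.} Take $\varphi=\nabla\psi$ in \eqref{mom}, with $\psi\in W^{2,s'}_N$. This is allowed because $s'\ge2$. Using \eqref{parts} and $2s\le4$, we find
\[
\Bigl|\int p_\eps\Delta\psi\Bigr|
\le C\bigl(\|v\|_{H^1}+\|J\|_{2s}\|v\|_{2s}+\|\rho\|_2+\|\nabla c\|_{2s}^2\bigr)\|\psi\|_{W^{2,s'}}
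\le CN^3\|\psi\|_{W^{2,s'}} .
\]
By (T1) and duality, $\|p_\eps\|_s\le C(N^3+\|p_\eps\|_1)$. Since $1<\gamma<m$, interpolation between $L^1$ and $L^m$ gives $\|p_\eps\|_1\le\|\rho\|_\gamma^\gamma+CM\le CN^{\gamma_0}$ for some $\gamma_0<\gamma$. Therefore
\[
N^\gamma=\|\rho^\gamma\|_s\le\|p_\eps\|_s\le C(N^3+N^{\gamma_0}).
\]
As $\gamma>3$, this gives $N\le C$. All the stated bounds follow; for the last one use \eqref{moments} and $\int\rho=M$.
\end{proof}

\section{Passage to the limit}

We now attach the index $\eps$ to the approximate solutions and to $\chi,\sigma,\ell$. We let $\eps\to0$ and pass to subsequences without comment. Fix $1<r<\min\{s,\frac32\}$. By Proposition \ref{unif}, \eqref{expo} and compact embeddings,
\[
\rho_\eps\rightharpoonup\rho\text{ in }L^m,\qquad v_\eps\rightharpoonup v\text{ in }V,\qquad
v_\eps\to v\text{ in }L^4,\qquad c_\eps\to c\text{ in }W^{1,2r},
\]
and $v_\eps$, $c_\eps$, $\nabla c_\eps$ converge a.e. The limits satisfy $\rho\ge0$, $\int\rho=M$, $0\le c\le1$ and $\nabla c\in L^{2s}$. Since $\eps\nabla g_\eps\to0$ in $L^2$, \eqref{a2} gives $J_\eps\rightharpoonup\rho v$ in $L^2$. This proves \eqref{w1}.

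\paragraph{Step 1: the effective viscous flux converges a.e.}
The flux $G_\eps=p_\eps-\kappa\Div v_\eps$ is bounded in $L^s$. For $\psi\in W^{2,r'}_N$, \eqref{mom} and Lemma \ref{grad} give
\[
\int G_\eps\Delta\psi=\int_{\partial\Omega}v_\eps\cdot B\nabla\psi
+\int(J_\eps\cdot\nabla v_\eps-\rho_\eps F)\cdot\nabla\psi-\int K(c_\eps):\nabla^2\psi .
\]
The first two terms on the right are uniformly bounded functionals of $\psi\in C^1(\overline\Omega)$. Since $r'>3$, the embedding $W^{2,r'}_N\subset C^1(\overline\Omega)$ is compact, and so is its adjoint. A subsequence of these functionals thus converges in the norm of $(W^{2,r'}_N)^*$. The third term also converges in that norm, because $K(c_\eps)\to K(c)$ in $L^r$.

By (T1) and duality, $G_\eps$ minus its mean is a Cauchy sequence in $L^r$. The means are bounded. Hence a subsequence of $G_\eps$ converges in $L^r$ and a.e.

\paragraph{Step 2: a one-sided inequality.}
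We claim that
\begin{equation}\label{side}
\limsup_{\eps\to0}\int(\rho_\eps-\rho)\Div v_\eps\le0 .
\end{equation}
Fix $\delta>0$ and put $z_\eps=\max\{\rho_\eps,\delta\}$. By \eqref{rho}, $\nabla g_\eps=\partial_\rho H\,\nabla\rho_\eps+\partial_cH\,\nabla c_\eps$. We test \eqref{a2} with $\nabla\log z_\eps$ and complete the square:
\[
\int z_\eps\Div v_\eps=-\int\rho_\eps v_\eps\cdot\nabla\log z_\eps
=-\eps\int_{\{\rho_\eps>\delta\}}\frac{\nabla g_\eps\cdot\nabla\rho_\eps}{\rho_\eps}
\le\eps\int_{\{\rho_\eps>\delta\}}\frac{(\partial_cH)^2}{4\rho_\eps\partial_\rho H}|\nabla c_\eps|^2 .
\]
Here $|\partial_cH|\le C(|\log\eps|+|\log\rho_\eps|)$ and $\rho_\eps\partial_\rho H\ge\rho_\eps^{\gamma-1}$. So the right side is at most $C_\delta\,\eps|\log\eps|^2$, which tends to $0$.

Since $|z_\eps-\rho_\eps|\le\delta$, we get $\limsup\int\rho_\eps\Div v_\eps\le C\delta$ for every $\delta>0$. On the other hand, $\int\rho\Div v_\eps\to\int\rho\Div v=0$ by Lemma \ref{renorm}. This proves \eqref{side}.

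\paragraph{Step 3: the density converges a.e.}
Put $d_\eps=\rho_\eps-\rho$ and $Z_\eps=\rho^\gamma+\theta_\eps(c_\eps)\rho-G_\eps$. Then
\[
\kappa d_\eps\Div v_\eps=d_\eps(\rho_\eps^\gamma-\rho^\gamma)+\theta_\eps(c_\eps)d_\eps^2+d_\eps Z_\eps
\ge|d_\eps|^{\gamma+1}+d_\eps Z_\eps .
\]
By Step 1, $Z_\eps$ has a finite limit a.e. Given $\delta>0$, Egorov's theorem provides a set $E$ with $|\Omega\setminus E|<\delta$ on which $Z_\eps$ converges uniformly to a bounded function. As $d_\eps\rightharpoonup0$, we have $\int_Ed_\eps Z_\eps\to0$. With \eqref{side} this gives
\[
\limsup\int_E|d_\eps|^{\gamma+1}\le\kappa\limsup\int_{\Omega\setminus E}|d_\eps\Div v_\eps|
\le\kappa\,\delta^{1/6}\sup_\eps\|d_\eps\|_3\|\Div v_\eps\|_2\le C\delta^{1/6}.
\]
Since $\delta$ is arbitrary, $\rho_\eps\to\rho$ in measure, and a subsequence converges a.e.

\paragraph{Step 4: the limit is a weak solution.}
We use Vitali's theorem in the following form: a sequence that converges a.e.\ and is bounded in some $L^z$, $z>1$, converges in $L^1$. In particular $\rho_\eps\to\rho$ and $p_\eps\to p=\rho^\gamma+\theta(c)\rho$ in $L^1$. Write the convective term of \eqref{mom} as $-\int(J_\eps\cdot\nabla\varphi)\cdot v_\eps$. Letting $\eps\to0$ then gives \eqref{w2}.

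Since $\sigma_\eps(c_\eps)\to c$ a.e., we have $\ell_\eps(c_\eps)\to L'(c)\in[-\infty,\infty]$ a.e. Fatou's lemma gives
\begin{equation}\label{limmom}
\int_{\{\rho>0\}}\rho|L'(c)|^j\le C_j\qquad(j\ge1).
\end{equation}
Hence $\rho L'(c)=\sqrt\rho\cdot\sqrt\rho\,L'(c)$ is a product of functions in $L^{2\gamma}$ and $L^2$, and lies in $L^{2\gamma/(\gamma+1)}$.

By \eqref{limmom}, $0<c<1$ a.e.\ on $\{\rho>0\}$. So $\chi_\eps(c_\eps)\to1$ a.e.\ on that set, while $\rho_\eps\to0$ a.e.\ on its complement. It follows that $\mu_\eps\to\mu:=-\rho v\cdot\nabla c$ a.e.\ in $\Omega$, and $\mu\in L^2$ by Fatou's lemma. For the same reason, the right side of \eqref{ac} converges a.e.\ to $\rho(\mu-a\log\rho-b'(c))$. It is bounded in $L^q$, so it converges in $L^1$.

Likewise $\rho_\eps\ell_\eps(c_\eps)\to\rho L'(c)$ in $L^1(\{\rho>0\})$. On the vacuum set, the Cauchy--Schwarz inequality gives
\[
\int_{\{\rho=0\}}\rho_\eps|\ell_\eps(c_\eps)|\le C\Bigl(\int_{\{\rho=0\}}\rho_\eps\Bigr)^{1/2}\to0 .
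\]
Thus \eqref{ac} yields \eqref{w3}, and $(\rho,v,\mu,c)$ is a weak solution.

For $3<\gamma\le6$ we have $m=3\gamma-6$ and $2s=(6\gamma-12)/\gamma$. So Theorem \ref{main} is proved in this range.

\section{Bounded density for $\gamma>6$}

Now $m=2\gamma>12$, and $p\in L^2$.

\paragraph{Step 1: $\nabla c$ is bounded.}
Define $q_1$ by $1/q_1=1/\gamma+1/6$. Then $3<q_1<6$, because $\gamma>6$. By Proposition \ref{unif},
\[
\int|\rho_\eps\ell_\eps(c_\eps)|^6\le\Bigl(\int\rho_\eps^{11}\Bigr)^{1/2}\Bigl(\int\rho_\eps\ell_\eps(c_\eps)^{12}\Bigr)^{1/2}\le C,
\qquad\|\rho_\eps(1+|\log\rho_\eps|)\|_6\le C.
\]
Also $\|\rho_\eps\mu_\eps\|_{q_1}\le\|\rho_\eps\|_{2\gamma}^2\|v_\eps\|_6\|\nabla c_\eps\|_\infty$. So \eqref{ac} gives $\|c_\eps\|_{W^{2,q_1}}\le C(1+\|\nabla c_\eps\|_\infty)$. By \eqref{ehr}, $c_\eps$ is bounded in $W^{2,q_1}$. Hence $c\in W^{2,q_1}_N\subset C^1(\overline\Omega)$.

We have $\rho v\in L^4$, and $\mathbb P(\rho v)=\rho v$ by \eqref{w1}. Using \eqref{parts} and the density of smooth fields in $V$, we rewrite \eqref{w2} as
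\begin{equation}\label{lame}
A(v,\varphi)-\int p\Div\varphi=\int\Phi\cdot\varphi\quad(\varphi\in V),\qquad
\Phi=\rho F-\Delta c\,\nabla c-\rho v\cdot\nabla v .
\end{equation}
The first two terms of $\Phi$ lie in $L^{q_1}$, and the third lies in $L^{4/3}$.

\paragraph{Step 2: the flux controls the pressure.}
Let $G=p-\kappa\Div v\in L^2$. For $1<z<\infty$ and $y=\min\{\rho^\gamma,i\}$, Lemma \ref{renorm} gives $\int y^{z-1}\Div v=0$. Therefore
\[
\int y^z\le\int p\,y^{z-1}=\int G\,y^{z-1}\le\|G\|_z\|y\|_z^{z-1}.
\]
Letting $i\to\infty$, and then $z\to\infty$ for the endpoint, we obtain
\begin{equation}\label{pG}
\|\rho^\gamma\|_z\le\|G\|_z\qquad(1<z\le\infty).
\end{equation}

\paragraph{Step 3: the flux is a Stokes pressure.}
Let $\frac43\le r<\infty$ with $r\ne3$. Put $r^*=3r/(3-r)$ if $r<3$, and $r^*=\infty$ if $r>3$. We claim that
\begin{equation}\label{boot}
v\in W^{1,r},\ \Phi\in L^r\quad\Longrightarrow\quad
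\rho^\gamma\in L^{r^*}\ \text{ and }\ v\in W^{1,z}\text{ for all finite }z\le r^* .
\end{equation}
To see this, choose $\psi\in W^{2,2}_N\cap W^{2,r}$ with $\Delta\psi=\Div v$. Then $u=v-\nabla\psi$ lies in $V\cap W^{1,r}$ and $\Div u=0$. By \eqref{lame} and Lemma \ref{grad},
\[
A(u,\varphi)-\int G\Div\varphi=\int\Phi\cdot\varphi-\int_{\partial\Omega}B\nabla\psi\cdot\varphi\qquad(\varphi\in V).
\]
This is the problem in (T4), with $\pi=G$, $\alpha=k+1$ and $h=u-B\nabla\psi$. Hence $u\in W^{2,r}\subset W^{1,r^*}$ and $G\in W^{1,r}\subset L^{r^*}$. By \eqref{pG}, $\rho^\gamma\in L^{r^*}$. So $\Delta\psi=(p-G)/\kappa\in L^{r^*}$, and (T1) gives $\nabla\psi\in W^{1,z}$ for all finite $z\le r^*$. This proves \eqref{boot}.

\paragraph{Step 4: conclusion.}
We apply \eqref{boot} three times. In each row below, H\"older's inequality for $\rho v\cdot\nabla v$ gives $\Phi\in L^r$.
\[
\begin{array}{ccc|c|l}
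\rho\in&v\in&\nabla v\in&r&\text{conclusion}\\ \hline
L^{12}&L^6&L^2&4/3&v\in W^{1,12/5}\subset L^{12}\\
L^{12}&L^{12}&L^{12/5}&12/7&v\in W^{1,4}\subset L^\infty,\quad\rho\in L^{4\gamma}\subset L^{24}\\
L^{24}&L^\infty&L^4&\min\{24/7,\,q_1\}>3&\rho\in L^\infty,\quad v\in W^{1,z}\text{ for all }z<\infty
\end{array}
\]
Now $\rho$, $\rho\log\rho$ and $\mu=-\rho v\cdot\nabla c$ are bounded. By \eqref{limmom}, $\rho L'(c)\in L^z$ for all $z<\infty$. So \eqref{w3} and (T1) give $c\in W^{2,z}$ for all $z<\infty$. These properties and \eqref{limmom} include \eqref{concl}. Theorem \ref{main} is proved. \qed

\end{document}
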